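\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,natbib}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cV}{\bm{\mathcal{V}}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\beps}{\bm{\varepsilon}}
\newcommand{\bom}{\bm{\omega}}
\newcommand{\blam}{\bm{\lambda}}

\begin{document}

\begin{center}
{\LARGE\bf A Short Derivation of Lagrangian Cross-Covariance Functions with Multiple Advections}

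\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\large\bf Abstract}
\end{center}

Lagrangian models turn a spatial random field into a spatio-temporal one by moving it with a random velocity. Salva\~na, Lenzi, and Genton gave each variable its own velocity, proved that the resulting cross-covariance function is valid, and stated an explicit form for Gaussian velocities and normal scale mixtures. We derive the explicit form from the fact that a sum of independent Gaussian vectors is Gaussian. No integral is evaluated, the velocity covariance is never inverted, and marginal and cross-covariances are treated together. The original statement needs a correction: for random velocities, its formula equals the Lagrangian expectation only for one Gaussian kernel. Our argument gives the correct expectation for every mixture. It also shows that the original formula is a valid cross-covariance function whenever the mixing matrices are positive semi-definite, a condition that cannot be dropped.

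\medskip\noindent
{\bf Some key words:} Gaussian convolution; Lagrangian framework; multiple advections; normal scale mixture; positive definiteness.

\section{Introduction}

Quantities carried by wind or water are often recorded jointly, and they need not travel at the same velocity. Their second-order dependence is described by functions $C_{ij}(\bh;t_1,t_2)$, $i,j=1,\ldots,p$, which give the covariance between variable $i$ at $(\bs+\bh,t_1)\in\RR^d\times\RR$ and variable $j$ at $(\bs,t_2)$. The model $\bC=(C_{ij})$ is \emph{valid} if, for every finite list of variables, sites, and times $(i_l,\bs_l,t_l)$, $l=1,\ldots,n$, the matrix
\begin{equation}\label{eq:valid}
\big\{C_{i_l i_k}(\bs_l-\bs_k;t_l,t_k)\big\}_{l,k=1}^n
\end{equation}
is symmetric and positive semi-definite. For a purely spatial model the definition is the same, without the times.

\citet{cox} obtained valid univariate models by averaging a spatial covariance function over a random velocity, and \citet{sg} treated several variables that share a velocity. \citet{slg}, henceforth SLG, allowed one velocity per variable. Their Theorem~1 establishes validity by a brief direct argument. Their Theorem~2, whose proof is deferred to a supplement, gives the explicit form on which their simulations and data analysis rest. That theorem is our main subject.

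The closest earlier calculation is Example~9 of \citet{sch}, for one variable and a Gaussian kernel. It completes the square under the velocity density, which requires the inverse of the velocity covariance. The same paper proves the validity of the formula for general mixtures through variograms and a Fourier criterion. \citet{ds} follow the Fourier route for stationary multivariate models with a common drift. \citet{ma} pointed out that SLG assume, for general spatial covariances, a closed form and a validity that had not been established. He obtained a Lagrangian Mat\'ern model by tying the velocity covariance to the mixing scale, and he also announces multivariate extensions. The interpretation that follows our Theorem~\ref{th:explicit} is his idea.

In this work, we replace these calculations by a single identity in $\RR^d$. Reading a Gaussian convolution as the density of a sum is a standard device, used for nonstationary spatial covariances by \citet{ps} and \citet{fdr}. Our contribution is to apply it to the relative displacement of two variables, where it yields the exact expectation, the formula of SLG, and the validity of that formula at once. We have not seen the supplement of SLG or the proofs and multivariate results of \citet{ma}, so our comparison of methods is with the other arguments above.

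Two limits should be stated at the outset. First, Theorem~2 of SLG is false as a literal identity, so we prove a corrected statement and show that the correction is necessary. Second, the original proof of their Theorem~1 leaves little to shorten. We include it for completeness and claim no new idea there.

Section~\ref{sec:main} states the two theorems. Section~\ref{sec:sharp}, on which they do not depend, examines their sharpness. Section~\ref{sec:concl} concludes, and the Appendix contains all proofs.

\section{Lagrangian Models with Multiple Advections}\label{sec:main}

Let $\bV_i\in\RR^d$ be the random velocity of variable $i$, and let $\cV=(\bV_1^\top,\ldots,\bV_p^\top)^\top$. For given $i,j,t_1,t_2$, the velocities enter only through the relative displacement
\[
\bW=\bV_i t_1-\bV_j t_2 .
\]

\begin{theo}[SLG]\label{th:valid}
Let $\bC^S(\bh)$ be a valid stationary cross-covariance function on $\RR^d$, and let $\cV$ have any distribution. Whenever the expectations exist,
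\begin{equation}\label{eq:model}
C_{ij}(\bh;t_1,t_2)=\E\{C^S_{ij}(\bh-\bW)\}
\end{equation}
defines a valid cross-covariance function on $\RR^d\times\RR$.
\end{theo}

For the explicit form, put $g(\bx)=\exp(-\|\bx\|^2/2)$. We call $\bC^S$ a \emph{normal scale mixture} if
\begin{equation}\label{eq:mix}
C^S_{ij}(\bh)=\varphi_{ij}(\|\bh\|^2)=\E\big\{A_{ij}(R)\,g(\sqrt R\,\bh)\big\}.
\end{equation}
Here $R\ge0$ is a random variable, taken independent of $\cV$, and $\bA(R)$ is a symmetric $p\times p$ matrix with integrable entries and nonnegative diagonal. This allows each entry to have its own finite mixing measure $F_{ij}$, signed when $i\ne j$: take the law of $R$ proportional to $\sum_{i,j}|F_{ij}|$, and let $A_{ij}$ be the density of $F_{ij}$ with respect to that law.

Suppose that $\cV\sim\N_{pd}(\bmu,\bSig)$, with blocks $\bmu_i$ and $\bSig_{ij}$. Then $\bW\sim\N_d(\mm,\bS)$, where
\[
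\mm=\bmu_it_1-\bmu_jt_2,\qquad
\bS=\bSig_{ii}t_1^2-(\bSig_{ij}+\bSig_{ji})t_1t_2+\bSig_{jj}t_2^2 .
\]
The formulas in Theorem~2 of SLG are both cases of
\begin{equation}\label{eq:K}
K_{ij}(\bh;t_1,t_2)=
\frac{\varphi_{ij}\{(\bh-\mm)^\top(\bI_d+\bS)^{-1}(\bh-\mm)\}}{|\bI_d+\bS|^{1/2}} .
\end{equation}
For $i=j$ and $u=t_1-t_2$, we have $\mm=\bmu_iu$ and $\bS=\bSig_{ii}u^2$, which gives their marginal formula. For $i\neq j$ they use a longer expression, which is matched with \eqref{eq:K} in the Appendix. We read their products with selection matrices as the corresponding blocks of $\bmu$ and $\bSig$, as the dimensions require.

\begin{theo}\label{th:explicit}
Let $p,d\ge1$, let $\cV\sim\N_{pd}(\bmu,\bSig)$ with $\bSig$ possibly singular, and let $\bC^S$ have the form \eqref{eq:mix}.

\noindent{\rm(a)} The expectation \eqref{eq:model} is
\begin{equation}\label{eq:exact}
C_{ij}(\bh;t_1,t_2)=\E\left[A_{ij}(R)\,
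\frac{\exp\{-\frac R2(\bh-\mm)^\top(\bI_d+R\bS)^{-1}(\bh-\mm)\}}{|\bI_d+R\bS|^{1/2}}\right].
\end{equation}
In particular, $\bC=\bK$ when $R\equiv1$.

\noindent{\rm(b)} For every mixture,
\begin{equation}\label{eq:rep}
K_{ij}(\bh;t_1,t_2)=\E\big[A_{ij}(R)\,g\{\sqrt R\,(\bh-\mm)-(\bW-\mm)\}\big].
\end{equation}
If $\bA(R)$ is almost surely positive semi-definite, then $\bK$ is a valid cross-covariance function on $\RR^d\times\RR$.
\end{theo}

When $R>0$, equation \eqref{eq:rep} has a Lagrangian meaning: the Gaussian component of $\bC^S$ with scale $R$ is advected by $\bmu+(\cV-\bmu)/\sqrt R$. Thus $\bC$ and $\bK$ differ in one respect. The velocity covariance of that component is $\bSig$ in $\bC$ and $\bSig/R$ in $\bK$.

The other two theorems of SLG follow from Theorem~\ref{th:valid}. Their Theorem~3 is the case of dimension $d+d'$, with the last $d'$ coordinates of each variable's sites held fixed. Their Theorem~4 is a sum of models \eqref{eq:model}, each having a single velocity and a spatial covariance equal to a correlation function times a positive semi-definite matrix.

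\section{Sharpness}\label{sec:sharp}

Theorem~2 of SLG asserts that $\bC=\bK$ for every normal scale mixture. For a counterexample, take $d=2$, $\bC^S(\bh)=\exp(-\|\bh\|^2)\bI_p$, $\bSig=\bI_{2p}$, $u=1$, and $\bh=\bmu_1$. Then $R\equiv2$, and \eqref{eq:exact} gives $C_{11}=1/3$, whereas \eqref{eq:K} gives $K_{11}=1/2$. Rescaling $\bSig$ repairs this example, but it repairs no example with a non-Gaussian kernel.

\begin{prop}\label{pr:identity}
In Theorem~\ref{th:explicit}, suppose that $C^S_{ii}(\mathbf0)>0$ and $\bSig_{ii}\ne\mathbf0$, and let $c>0$. Then $C_{ii}$ equals $K_{ii}$ computed with $c\bSig$ in place of $\bSig$ if and only if $C^S_{ii}(\bh)=C^S_{ii}(\mathbf0)\exp(-c\|\bh\|^2/2)$.
\end{prop}

Hence the validity of $\bK$ is not a case of Theorem~\ref{th:valid} applied to $\bC^S$, and it needs a hypothesis of its own. The one in Theorem~\ref{th:explicit}(b) is the weakest that works for all Gaussian velocities.

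\begin{prop}\label{pr:psd}
If $\bK$ is valid when $\bV_1=\cdots=\bV_p\sim\N_d(\mathbf0,\bI_d)$, then $\bA(R)$ is almost surely positive semi-definite.
\end{prop}

Since $\bK$ is continuous in $\bSig$, the same conclusion holds if $\bK$ is valid for every nonsingular $\bSig$. Related necessary conditions for univariate models appear in \citet{zp}.

As an example, consider the parsimonious Mat\'ern model of \citet{gks}, with inverse range $a$, standard deviations $\sigma_i>0$, colocated correlations $\rho_{ij}$, and smoothness $\nu_{ij}=(\nu_{ii}+\nu_{jj})/2$. It has the form \eqref{eq:mix} with
\[
R=\frac{a^2}{2Y},\qquad A_{ij}=\frac{\sigma_i\sigma_j\rho_{ij}\,Y^{\nu_{ij}-1}}{\Gamma(\nu_{ij})},
\]
where $Y$ is standard exponential. Therefore $\bK$ is valid for all Gaussian velocities exactly when the matrix $\{\rho_{ij}/\Gamma(\nu_{ij})\}$ is positive semi-definite. For the values $\nu_{11}=1/2$ and $\nu_{22}=3/2$ used by SLG, the condition is $|\rho_{12}|\le\sqrt{2/\pi}\approx0.80$. The spatial model is valid in the plane up to $|\rho_{12}|=\sqrt3/2\approx0.87$ \citep{gks}, so spatial validity alone is not enough.

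\section{Conclusion}\label{sec:concl}

One convolution identity gives both the exact Lagrangian expectation and the explicit model of SLG, together with the validity of the latter. The two agree for the kernel $g$. For other mixtures, a fitted $\bSig$ in \eqref{eq:K} should be interpreted through the scale-dependent velocity covariance $\bSig/R$. The proof never uses the linearity of $\bV_it$ in $t$, so it applies unchanged to any jointly Gaussian displacements $\mathbf X_i(t)$, with $\bW=\mathbf X_i(t_1)-\mathbf X_j(t_2)$.

\section*{Appendix}

\noindent{\bf Proof of Theorem~\ref{th:valid}}
The matrix \eqref{eq:valid} is the expectation of the matrix that $\bC^S$ assigns to the variables $i_l$ at the sites $\bs_l-\bV_{i_l}t_l$. That matrix is positive semi-definite for each value of $\cV$, and hence so is its expectation. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem~\ref{th:explicit}}
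Let $\beps\sim\N_d(\mathbf0,\bI_d)$ and $\bxi\sim\N_d(\mathbf0,\mathbf D)$ be independent, with $\mathbf D$ possibly singular. Since $\beps$ has density $(2\pi)^{-d/2}g$, the sum $\beps+\bxi$ has the continuous density $\bx\mapsto(2\pi)^{-d/2}\,\E\{g(\bx-\bxi)\}$. This sum is $\N_d(\mathbf0,\bI_d+\mathbf D)$, so
\begin{equation}\label{eq:key}
\E\{g(\bx-\bxi)\}=|\bI_d+\mathbf D|^{-1/2}\exp\{-\tfrac12\bx^\top(\bI_d+\mathbf D)^{-1}\bx\}.
\end{equation}
Condition on $R$, put $\bx=\sqrt R\,(\bh-\mm)$, multiply \eqref{eq:key} by $A_{ij}(R)$, and average over $R$. Fubini's theorem applies because $0<g\le1$. The choice $\bxi=\sqrt R\,(\bW-\mm)$, for which $\mathbf D=R\bS$ and $\bx-\bxi=\sqrt R\,(\bh-\bW)$, gives \eqref{eq:exact}. The choice $\bxi=\bW-\mm$, for which $\mathbf D=\bS$, gives \eqref{eq:rep}.

By \eqref{eq:rep}, the matrix \eqref{eq:valid} for $\bK$ is the expectation of
\[
\big\{A_{i_li_k}(R)\,g(\bx_l-\bx_k)\big\}_{l,k=1}^n,\qquad
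\bx_l=\sqrt R\,(\bs_l-\bmu_{i_l}t_l)-(\bV_{i_l}-\bmu_{i_l})t_l .
\]
The matrix $\{A_{i_li_k}(R)\}$ is positive semi-definite by hypothesis. So is $\{g(\bx_l-\bx_k)\}$, because $g$ is the characteristic function of $\beps$. Entrywise products and expectations preserve this property. \hfill$\Box$

\bigskip
\noindent{\bf Agreement of Equation \eqref{eq:K} with the cross-covariance formula of SLG}
Let $\bT=(t_1\bI_d\;\;-t_2\bI_d)$, and let $\tilde\bmu$ and $\tilde\bSig$ be the mean and covariance of $(\bV_i^\top,\bV_j^\top)^\top$. Then $\mm=\bT\tilde\bmu$ and $\bS=\bT\tilde\bSig\bT^\top$. For nonsingular $\tilde\bSig$, which their formula requires, the Woodbury and Sylvester identities read
\[
(\bI_d+\bS)^{-1}=\bI_d-\bT(\bT^\top\bT+\tilde\bSig^{-1})^{-1}\bT^\top,\qquad
|\bI_d+\bS|=|\bI_{2d}+\tilde\bSig\bT^\top\bT| .
\]
The right-hand sides are the matrix and the determinant that appear in their formula. \hfill$\Box$

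\bigskip
\noindent{\bf Proof of Proposition~\ref{pr:identity}}
Sufficiency is \eqref{eq:exact} with $R\equiv c$. For necessity, normalize $C^S_{ii}(\mathbf0)=1$ and absorb $A_{ii}$ into the law of $R$, so that $A_{ii}\equiv1$. Put $Q=\|\bV_i-\bmu_i\|^2/2$. At $\bh=\bmu_iu$, equations \eqref{eq:model} and \eqref{eq:rep} show that the two functions are $\E\exp(-u^2RQ)$ and $\E\exp(-u^2cQ)$. If they agree for all $u$, then $RQ$ and $cQ$ have the same law. Since $Q$ is independent of $R$ and has finite, positive first and second moments, $\E(R)=c$ and $\E(R^2)=c^2$. Thus $R=c$ almost surely. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Proposition~\ref{pr:psd}}
We take the Fourier transform in space only, as in \citet{gn}. Fix $\blam\in\RR^p$, and define the finite signed measure $F(\mathrm dr)=\blam^\top\bA(r)\blam\,\mathrm P(R\in\mathrm dr)$ and the smooth function
\[
f(y)=\int_{(0,\infty)}(2\pi r)^{-d/2}e^{-y/(2r)}\,F(\mathrm dr),\qquad y>0 .
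\]
Here $\mm=\mathbf0$ and $\bS=u^2\bI_d$, so the covariance function $\kappa=\blam^\top\bK\blam$ is
\[
\kappa(\bh,u)=\frac{F(\{0\})}{(1+u^2)^{d/2}}
+\int_{\RR^d}e^{\mathrm i\bom^\top\bh}f\{\|\bom\|^2(1+u^2)\}\,\mathrm d\bom .
\]
For real $c_l$ and $t_l$, the function $\bh\mapsto\sum_{l,k}c_lc_k\,\kappa(\bh,t_l-t_k)$ is a continuous spatial covariance. By Bochner's theorem and the uniqueness of Fourier transforms, its atom at the origin and its spectral density, which is continuous for $\bom\neq\mathbf0$, are nonnegative. The atom, for a single time, gives $F(\{0\})\ge0$. The density, at $\|\bom\|^2=y$, shows that $\psi(\tau)=f(y+\tau^2)$ is a covariance function on $\RR$ for each $y>0$.

As $\psi$ is smooth, its even spectral moments are finite and given by
\[
0\le(-1)^n\psi^{(2n)}(0)=\frac{(2n)!}{n!}\,(-1)^nf^{(n)}(y),\qquad n\ge0 .
\]
By Bernstein's theorem, a function on $(0,\infty)$ whose derivatives alternate in this way is the Laplace transform of a nonnegative measure. Uniqueness of Laplace transforms then gives $F\ge0$ on $(0,\infty)$. Hence $\blam^\top\bA(R)\blam\ge0$ almost surely, and it remains to let $\blam$ run through $\mathbb Q^p$. \hfill$\Box$

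\end{document}
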